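\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gap}{gap}

\title{Propagation of Chaos for Random Threshold Networks and Sherrington--Kirkpatrick Dynamics down to Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks of binary units with random couplings, arbitrary correlation between reciprocal couplings and single-site threshold updates are studied. They include the heat-bath and Metropolis dynamics of the Sherrington--Kirkpatrick spin glass, with random or systematic scan, at positive and at zero temperature. The dynamical mean-field equation is shown to have a unique solution, and the network is shown to converge to it on every bounded time interval under Lindeberg's condition on the couplings. Both results are obtained from an Euler approximation with frozen interaction. In place of a pathwise stability estimate for this scheme, its approximate solutions are counted.
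\end{abstract}

\section{Introduction and main results}

This paper establishes the dynamical mean-field equations for single-site dynamics of the Sherrington--Kirkpatrick (SK) spin glass and, more generally, for networks of binary neurons with random synapses. We identify the large population limit for any number of updates proportional to the number $N$ of units.

The couplings have variance $1/N$, so the input of a unit remains random in the limit. The couplings from $i$ to $j$ and from $j$ to $i$ may be correlated or equal. A unit then feels its own past through the rest of the network, which produces a memory term.

The units are updated one at a time, either at random or in repeated sweeps. The update rule is discontinuous and need not contain any noise. This allows us to treat the quench to zero temperature, that is, local search on the SK energy.

Accordingly, unit $i\in\{1,\dots,N\}$ has a state $\sigma^i_t\in\{\pm1\}$ which can change only at the rings $\tau^i_1<\tau^i_2<\cdots$ of its own clock, by the rule
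\begin{equation}\label{net}
h^i_t=\sum_{j=1}^NJ_{ij}\sigma^j_t,\qquad
\sigma^i_\tau=\sgn\big(h^i_{\tau-}-\theta(\tau,\sigma^i_{\tau-},U^i_l)\big)\quad\text{for }\tau=\tau^i_l .
\end{equation}
Here $J$ is the coupling matrix, $h^i$ is the local field, $\sgn 0=1$, and the threshold $\theta:[0,\infty)\times\{\pm1\}\times(0,1)\to\R$ is a Borel function. The variables $U^i_l$ model thermal noise, if there is any. Theorem \ref{wellposed} gives well-posedness of the limit equation, and Theorem \ref{chaos} gives convergence of \eqref{net}.

Equations of this type were derived in physics by Sompolinsky and Zippelius \cite{SZ} for soft spins, and by Sommers \cite{So} and Crisanti and Sompolinsky \cite{CS} for Ising spins. For Langevin dynamics they are theorems of Ben Arous, Dembo and Guionnet \cite{BG,Gu,BDG}. Celentano, Cheng and Montanari \cite{CCM} treat flows with Lipschitz coefficients by time discretisation. Universality in the law of the couplings is studied for related models in \cite{DG,DLZ,FT,To}.

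Less is known for Ising spins. For Glauber dynamics with Gaussian couplings at positive temperature, Grunwald \cite{Gr} proved an annealed large deviation principle in the asymmetric case and the upper bound in the symmetric case. MacLaurin \cite{Ma} studied one-time marginals for Gaussian couplings and regular flip rates. The closest work is that of Dandi, Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ}. They obtain mean-field equations for the systematic scan at any temperature from a block approximation: a fraction $\delta$ of the spins is updated simultaneously, and one lets first $N\to\infty$ and then $\delta\to0$. The single-site dynamics is the case $\delta=1/N$. To our knowledge, the interchange of these limits has remained open, as has the convergence of the random scan at zero temperature. We settle both questions, for non-Gaussian and diluted couplings as well.

Our starting point is the construction of Mehri, Scheutzow, Stannat and Zangeneh \cite{MSSZ}. They solve a McKean--Vlasov equation by freezing the interaction on a time grid and passing to the limit in the resulting Euler scheme. Their scheme converges by monotonicity and Gronwall's lemma, and this step is not available for \eqref{net}. Changing a fraction $D$ of the spins changes the fields by about $\sqrt D$, and an inequality $\dot D\le K\sqrt D$ gives no stability. We use instead that \eqref{net} solves the Euler scheme up to a small fraction of errors. The number of such approximate solutions grows at a small exponential rate, whereas atypical statistics have an exponential cost that does not depend on the mesh. The proof also uses the Gram--Schmidt representation of Gaussian iterations due to Bolthausen \cite{Bo} (see also \cite{BM}), Plackett's identity \cite{Pl}, and Lindeberg's method on the exponential scale, in the spirit of \cite{DLZ}.

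We fix an arbitrary integer time horizon $T\ge1$ and a number $\eta\in[-1,1]$, and assume the following about the individual units.

\begin{hyp}\label{hyp1}
\leavevmode
\begin{enumerate}[label=(H\arabic*)]
\item The data $\omega^i=(\sigma^i_0,(\tau^i_l)_l,(U^i_l)_l)$ are independent copies of $\omega=(\sigma_0,(\tau_l)_l,(U_l)_l)$, whose three components are independent. The $U_l$ are independent and uniform on $(0,1)$. The clock $(\tau_l)$ is either a Poisson process of rate one (random scan), or $\tau_l=\tau_1+l-1$ with $\tau_1$ uniform on $(0,1)$ (systematic scan).
\item For some $\theta_*<\infty$ we have $\inf_{t\le T,\,x=\pm1}\P\{|\theta(t,x,U_1)|\le\theta_*\}>0$.
\end{enumerate}
\end{hyp}

Let $\nu_t$ be the number of rings in $[0,t]$, and $\nu=\nu_T$. For a finite set $S$ of times, $\gap(S)$ is the minimum of $1$ and the distances between distinct points of $S$. We write $\gap$ when $S$ consists of all rings in $[0,T]$. Unless stated otherwise, $K$ denotes constants that depend only on $T$. For both clocks $\nu$ has all exponential moments, and for Borel $f\ge0$ and $0<r\le1$,
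\begin{equation}\label{clock}
\E\sum_{l\le\nu}f(\tau_l)=\int_0^Tf,\qquad
\E\Big[2^\nu\sum_{l\le\nu}f(\tau_l)\Big]\le K\int_0^Tf,\qquad
\P\{\gap<r\}\le Tr .
\end{equation}

\begin{example}[SK dynamics]
Let $J$ be symmetric, with energy $-\frac12\sum_{i,j}J_{ij}\sigma^i\sigma^j$. The thresholds
\[
\theta(t,x,u)=\frac1{2\beta}\log\frac u{1-u},\qquad
\theta(t,x,u)=-\frac{x\log u}{2\beta},\qquad \theta=0
\]
give the heat-bath dynamics and the Metropolis dynamics at inverse temperature $\beta>0$, and the zero-temperature dynamics. All three satisfy (H2). One may add a bounded external field, and one may let $\beta$ follow any measurable annealing schedule bounded away from zero.
\end{example}

\subsection{Well-posedness of the McKean--Vlasov equation}

Let $C$ be a continuous covariance function on $[0,T]^2$ with $C(t,t)=1$. Let $R$ be a bounded Borel function on $[0,T]^2$ with $R(t,r)=0$ for $r>t$. Take a measurable centred Gaussian process $G$ with covariance $C$, independent of $\omega$. A single unit is then defined, ring by ring, by
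\begin{equation}\label{eff}
h_t=G_t+\eta\int_0^tR(t,r)\sigma_r\,\de r,\qquad
\sigma_{\tau_l}=\sgn\big(h_{\tau_l}-\theta(\tau_l,\sigma_{\tau_l-},U_l)\big).
\end{equation}
We call $(C,R)$ a \emph{solution} of the McKean--Vlasov equation if, for all $t,u\in[0,T]$,
\begin{equation}\label{mv}
C(t,u)=\E[\sigma_t\sigma_u],\qquad \int_0^tR(t,r)C(r,u)\,\de r=\E[\sigma_tG_u].
\end{equation}
Two kernels $R$ are identified if, for every $t$, they agree for almost every $r$.

For a covariance matrix $\Sigma$ of size $k$, a vector $y\in\R^k$ and a pattern $x\in\{\pm1\}^k$, put
\[
p_x(\Sigma,y)=\P\{x_l(g_l+y_l)>0\text{ for all }l\le k\},\qquad g\sim N(0,\Sigma),
\]
and let $\partial_l$ be the derivative in $y_l$. Let $\sigma^x$ be the path that starts at $x_0:=\sigma_0$ and takes the value $x_l$ at the ring $\tau_l$. For $k\le\nu$, the conditional probability of $(\sigma_{\tau_l})_{l\le k}=x$ given $\omega$ is $p_x(\Sigma,y^x)$, where
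\begin{equation}\label{pattern}
\Sigma=\big(C(\tau_l,\tau_m)\big)_{l,m\le k},\qquad
y^x_l=\eta\int_0^{\tau_l}R(\tau_l,r)\sigma^x_r\,\de r-\theta(\tau_l,x_{l-1},U_l).
\end{equation}

\begin{lem}\label{nondeg}
Assume Hypothesis \ref{hyp1} and let $(C,R)$ be a solution.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that almost surely $(C(t,u))_{t,u\in S}\ge c\gap(S)\,I$ for every nonempty set $S$ of rings in $[0,T]$. Given the clock and $\sigma_0$, every pattern has positive probability.
\item For every $t\le T$ and every bounded Borel function $f$, with $k=\nu_t$,
\begin{equation}\label{response}
\int_0^tR(t,r)f(r)\,\de r=\E\sum_{x\in\{\pm1\}^k}x_k\sum_{l\le k}\partial_lp_x(\Sigma,y^x)f(\tau_l).
\end{equation}
\end{enumerate}
\end{lem}

Thus $R$ is the response function: \eqref{response} is the derivative of $\E\sigma_t$ when a small multiple of $f$ is added to the field in \eqref{eff}.

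\begin{proof}
(a) We begin with an observation. If $\Sigma\ge\lambda I$ in \eqref{pattern}, then the density of $N(0,\Sigma)$ at $g$ is at least $(2\pi)^{-k/2}e^{-|g|^2/(2\lambda)}$, since $\det\Sigma\le1$. The pattern $x$ occurs if its $k$ thresholds lie in $[-\theta_*,\theta_*]$ and $x_lG_{\tau_l}>\theta_*+T\|R\|_\infty$ for all $l$. By (H2), its probability given the clock and $\sigma_0$ therefore has a positive lower bound that depends on the clock only through $k$ and $\lambda$. In particular the first assertion of (a) implies the second.

Consider the random scan. Let $t_1<\dots<t_k$ lie in $[0,T]$, let $v\in\R^k$, and put $w_j=\sum_{l\le j}v_l-\sum_{l>j}v_l$. With probability $e^{-T}$ there is no ring, and then $|\sum_lv_l\sigma_{t_l}|=|w_k|$. For $1\le j<k$, the observation shows that with probability at least $c'(t_{j+1}-t_j)$ there is exactly one ring, it lies in $(t_j,t_{j+1})$, and the state flips there. In that case $|\sum_lv_l\sigma_{t_l}|=|w_j|$. These events are disjoint. Since $2v_j=w_j-w_{j-1}$ and $w_0=-w_k$, we have $|v|^2\le\sum_{j=1}^kw_j^2$. Hence $\E(\sum_lv_l\sigma_{t_l})^2\ge c\gap(\{t_1,\dots,t_k\})|v|^2$.

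For the systematic scan we show by induction on $j\le2T$ that the matrix of $C$ at the rings in $[0,j/2]$ is at least $c_jI$, with $c_j>0$ independent of $\tau_1$. For $j\le2$ there is at most one such ring. Suppose the claim holds for $j$, and let $t_1<\dots<t_k\le(j+1)/2$ have spacing one. With probability $1/2$ the clock does not ring in $(j/2,(j+1)/2]$. Then each interval $(t_l,t_{l+1}]$ contains exactly one ring, and this ring lies in $[0,j/2]$. By the observation, $(\sigma_{t_1}\sigma_{t_l})_{2\le l\le k}$ takes each value in $\{\pm1\}^{k-1}$ with probability at least some $c_{j+1}>0$. Therefore
\[
\E\Big(\sum_lv_l\sigma_{t_l}\Big)^2\ge c_{j+1}\sum_{x:\,x_1=1}(v\cdot x)^2\ge c_{j+1}|v|^2 .
\]

(b) Each $g_l$ has a density bounded by one, so $|\partial_lp_x|\le1$. By \eqref{clock}, the right side of \eqref{response} equals $\int_0^t\tilde R(r)f(r)\,\de r$ for a bounded function $\tilde R$. Gaussian integration by parts, conditionally on $\omega$, shows that for $f=C(\cdot,u)$ it equals $\E[\sigma_tG_u]$. Thus $\psi=(R(t,\cdot)-\tilde R)\mathbf 1_{[0,t]}$ satisfies $\int\psi(r)C(r,u)\,\de r=0$ for all $u$, and consequently $\int\psi(r)\sigma_r\,\de r=0$ almost surely. By (a), almost surely $\int\psi(r)\sigma^x_r\,\de r=0$ for all $x\in\{\pm1\}^\nu$. Comparing $(1,\dots,1)$ with $(1,\dots,1,-1,\dots,-1)$ gives $\int_{\tau_l}^T\psi=0$ for every $l\le\nu$. By \eqref{clock}, $\int_u^T\psi=0$ for almost every $u$, so $\psi=0$ almost everywhere.
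\end{proof}

\begin{thm}\label{wellposed}
Under Hypothesis \ref{hyp1}, the equation \eqref{eff}--\eqref{mv} has exactly one solution $(C,R)$.
\end{thm}

We prove this in Section \ref{sec2}. For $u=(u_1,\dots,u_d)\in[0,T]^d$, let $\mu_u$ be the law of $(\sigma_{u_j},h_{u_j})_{j\le d}$ in \eqref{eff}.

\subsection{Propagation of Chaos}

For the convergence result we need an assumption on the couplings, whose law may depend on $N$.

\begin{hyp}\label{hyp2}
Hypothesis \ref{hyp1} holds, $J$ is independent of $(\omega^i)_{i\le N}$, and $J_{ii}=0$. Moreover:
\begin{enumerate}[label=(H\arabic*),start=3]
\item The pairs $X_{ij}=(J_{ij},J_{ji})$, $i<j$, are independent and centred, with $\E J_{ij}^2=\E J_{ji}^2=1/N$ and $\E[J_{ij}J_{ji}]=\eta/N$.
\item For every $b>0$, $\lambda_N(b):=\frac1N\sum_{i<j}\E\big[|X_{ij}|^2;\,|X_{ij}|>b\big]\to0$ as $N\to\infty$.
\end{enumerate}
\end{hyp}

The case $\eta=1$ contains the SK model with any centred coupling law of unit variance, scaled by $N^{-1/2}$. It also contains couplings $\pm D_N^{-1/2}$ with random signs on an Erd\H os--R\'enyi graph of mean degree $D_N$, however slowly $D_N$ tends to infinity.

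Choose $b_N\to0$ with $\lambda_N(b_N)\le b_N^2$. Let $J'$ be the matrix with zero diagonal whose pairs $X'_{ij}$ are obtained by centring $X_{ij}\mathbf 1_{\{|X_{ij}|\le b_N\}}$. Then $|X'_{ij}|\le2b_N$, $\E(J'_{ij})^2\le1/N$, and
\begin{equation}\label{trunc}
\frac1N\sum_{i<j}\E|X_{ij}-X'_{ij}|\le2b_N,\qquad
\frac1N\sum_{i<j}\big\|\mathrm{Cov}\,X_{ij}-\mathrm{Cov}\,X'_{ij}\big\|\le2b_N^2 .
\end{equation}

We now introduce the Euler scheme. Let $n>T$ and $\delta=T/n$. Write $[t]=k$ for $t\in(k\delta,(k+1)\delta]$, and $[0]=0$. For $0\le k<n$, if the clock rings in this interval, put $\chi_k=1$ and $\theta_k(x)=\theta(\tau_l,x,U_l)$, where $\tau_l$ is the first such ring. Otherwise put $\chi_k=\theta_k(x)=0$. Starting from $s^i_0=\sigma^i_0$, define
\begin{equation}\label{euler}
s^i_{k+1}=\begin{cases}\sgn\big((Js_k)^i-\theta^i_k(s^i_k)\big),&\chi^i_k=1,\\ s^i_k,&\chi^i_k=0.\end{cases}
\end{equation}
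This is the block dynamics, in which about $\delta N$ units are updated at once. The next lemma bounds the error made by freezing the fields along the true dynamics.

\begin{lem}\label{freeze}
Assume Hypothesis \ref{hyp2} and fix $n$. With probability tending to one as $N\to\infty$, the solution of \eqref{net} satisfies
\[
\frac1N\sum_i\max_{l\le\nu^i}\big|h^i_{\tau^i_l-}-h^i_{[\tau^i_l]\delta}\big|\le K\sqrt\delta,\qquad
\sup_{t\le T}\frac1N\sum_i\Big(\big|h^i_t-h^i_{[t]\delta}\big|+\big|\sigma^i_t-\sigma^i_{[t]\delta}\big|\Big)\le K\sqrt\delta .
\]
\end{lem}

\begin{proof}
With probability tending to one, every grid interval contains at most $2\delta N$ rings in total. We condition on data with this property; the bound for $\sigma$ is then immediate. By \eqref{trunc} we may compute the fields with $J'$ in place of $J$.

Fix one of the at most $2^{2TN}$ assignments of signs to all rings. It determines paths of all units. Fix also a sign for each unit, and either one ring of each unit that has a ring, or one common time $t$. Only $2TN+n+1$ values of $t$ need to be distinguished, so for large $N$ there are at most $e^{KN}$ choices altogether. Each of the two sums of field differences in the statement is, for one of these choices, of the form $\sum_{i,j}a_{ij}J'_{ij}$. The coefficients depend only on the choice, $|a_{ij}|\le2$, and each row has at most $2\delta N$ nonzero coefficients. Grouped in pairs, this is a sum of independent centred terms bounded by $6b_N$, with total variance at most $16\delta N$. By Bernstein's inequality it exceeds $A\sqrt\delta N$ with probability at most $e^{-A^2N/33}$ for large $N$. A union bound with $A=A(T)$ large finishes the proof.
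\end{proof}

Let $\mu^N_u$ be the empirical measure of the $N$ vectors $(\sigma^i_{u_j},h^i_{u_j})_{j\le d}$. Let $\mu^{N,n}_u$ be that of the vectors $(s^i_{[u_j]},(Js_{[u_j]})^i)_{j\le d}$ given by \eqref{euler}. We write $W_1$ for the Wasserstein distance of order one.

\begin{thm}\label{chaos}
Assume Hypothesis \ref{hyp2}. For every $d\ge1$ and $b>0$,
\[
\lim_{N\to\infty}\P\Big\{\sup_{u\in[0,T]^d}W_1(\mu^N_u,\mu_u)>b\Big\}=0 .
\]
The block dynamics has the same limit:
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\P\Big\{\sup_{u\in[0,T]^d}W_1(\mu^{N,n}_u,\mu_u)>b\Big\}=0 .
\]
\end{thm}

Section \ref{sec3} contains the proof.

\begin{remark}
(a) Uniformly on bounded time intervals, in probability, the overlap and the energy satisfy
\[
\frac1N\sum_i\sigma^i_t\sigma^i_u\to C(t,u),\qquad
-\frac1{2N}\sum_{i,j}J_{ij}\sigma^i_t\sigma^j_t\to-\frac{1+\eta}2\int_0^tR(t,r)C(t,r)\,\de r .
\]
If the law of $J$ is invariant under relabelling the units, then any fixed number of units are asymptotically independent copies of \eqref{eff}, in the sense of finite-dimensional distributions \cite[Proposition 2.2]{Sz}.

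(b) The $\lfloor Nt\rfloor$-th ring of the network occurs at time $t+o(1)$, locally uniformly in $t$, and $u\mapsto\mu_u$ is continuous by Proposition \ref{compact}. If $\theta$ does not depend on time, Theorem \ref{chaos} therefore also describes the discrete-time chains after $\lfloor Nt\rfloor$ updates. The order of the systematic scan is uniformly random. Under invariance by relabelling it may be replaced by $1,\dots,N$.

(c) Lemma \ref{nondeg} gives $C(t,u)<1$ for $t\ne u$. Hence, for each $T$, with probability tending to one the zero-temperature dynamics does not reach a fixed point within $TN$ updates. We make no claim about the limit at times that grow with $N$.
\end{remark}

\section{Proof of Theorem \ref{wellposed}}\label{sec2}

\paragraph*{Existence:} We pass to the limit in a class of approximate Euler schemes that is large enough to be used again for the finite network.

Collect $\sigma_0$ and $(\chi_k,\theta_k(1),\theta_k(-1))_{k<n}$ in a vector $\hat\omega\in\R^{3n+1}$, and put $|\chi|=\sum_k\chi_k$. A history $x=(x_0,\dots,x_n)\in\{\pm1\}^{n+1}$ is \emph{admissible} if $x_0=\sigma_0$ and $x_{k+1}=x_k$ whenever $\chi_k=0$. It is \emph{$\kappa$-consistent} with $h\in\R^{n+1}$ if in addition
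\[
x_{k+1}\big(h_k-\theta_k(x_k)\big)\ge-\kappa\quad\text{whenever }\chi_k=1 .
\]

A \emph{table} is a family $y=(y_k)_{k\le n}$ in which $y_k(x)$ is a real function of $(x_0,\dots,x_k)$. Given unit vectors $L_0,\dots,L_n\in\R^{n+1}$ and $z\in\R^{n+1}$, write $g_k=L_k\cdot z$. The \emph{exact history} for $(L,y)$ is the admissible $x$ with
\[
x_{k+1}=\sgn\big(g_k+y_k(x)-\theta_k(x_k)\big)\quad\text{whenever }\chi_k=1 .
\]
It is a function of $(\hat\omega,z)$. Let $\mathcal N_\kappa(L,y)$ be the set of $(\hat\omega,z)$ such that $|g_k+y_k(x)-\theta_k(x_k)|\le\kappa$ for some admissible $x$ and some $k$ with $\chi_k=1$. Outside this set, a history $x$ that is $\kappa$-consistent with $g+y(x)$ is the exact history.

Under $\P$, let $z$ be standard Gaussian and independent of $\omega$. There are at most $2^\nu$ admissible histories and each $g_k$ is standard normal. Hence, for all $L$ and $y$,
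\begin{equation}\label{near}
\P\{\mathcal N_\kappa(L,y)\mid\omega\}\le\kappa\nu2^\nu .
\end{equation}

Now let $(\Omega',\P')$ be any probability space carrying data $\hat\omega$, a square integrable vector $z=(z_0,\dots,z_n)$ and an admissible history $s$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\P')$. Let $q=(q_0,\dots,q_n)$ be the Gram--Schmidt orthonormalisation of $s_0,\dots,s_n$, with $q_k=0$ if $s_k$ lies in the span of its predecessors. Put
\[
L_{km}=\langle s_k,q_m\rangle,\qquad \zeta_{lm}=\langle q_l,z_m\rangle .
\]
The rows $L_k$ are unit vectors, $s_k=L_k\cdot q$, and $L_k\cdot L_m=\langle s_k,s_m\rangle$. Define fields by
\begin{equation}\label{fields}
h_k=L_k\cdot z+\sum_{m\le k}L_{km}\sum_{l\le m}c_{lm}q_l,\qquad
c_{lm}=\begin{cases}\eta\zeta_{ml}+(\sqrt{1-\eta^2}-1)\zeta_{lm},&l<m,\\ (\sqrt{1+\eta}-1)\zeta_{mm},&l=m.\end{cases}
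\end{equation}
The field $h_k$ is computed from the random variables $s_0,\dots,s_k$ and $z_0,\dots,z_k$ alone. The double sum is a linear combination of $s_0,\dots,s_k$. Thus $h_k=g_k+y_k(s)$ for a table $y$, which we set equal to zero on initial segments of $\P'$-probability zero.

Let $\mathcal B_n$ be the class of Boolean combinations of at most $8^n$ half-spaces in $\R^{4n+2}$. We call $(\P',\hat\omega,z,s)$ an \emph{$a$-approximation} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $|\P'\{(\hat\omega,z)\in B\}-\P\{(\hat\omega,z)\in B\}|\le a$ for all $B\in\mathcal B_n$.
\item $\E'|\chi|^4\le1+\E\nu^4$, and for all unit vectors $v,v_0,\dots,v_{n-1}$,
\[
\E'(v\cdot z)^2\le32,\qquad \E'Q\le32,\quad\text{where }Q=\frac1{|\chi|\vee1}\sum_k\chi_k(v_k\cdot z)^2 .
\]
\item $\sum_{l\le m}\zeta_{lm}^2\le a^2$, where the sum is over all pairs $0\le l\le m\le n$.
\item With $\P'$-probability at least $1-a$, the history $s$ is $a$-consistent with $h$.
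\end{enumerate}

The Euler scheme for the McKean--Vlasov equation is a $0$-approximation. It is defined by taking $\P'=\P$ and, recursively, $s_{k+1}=\sgn(h_k-\theta_k(s_k))$ when $\chi_k=1$. Here (A3) holds because $s_0,\dots,s_m$ are independent of $z_m$. Existence is therefore a consequence of the next proposition.

\begin{prop}\label{compact}
Consider a sequence of $a$-approximations along which $a\to0$ and $n\to\infty$. There are a subsequence and a solution $(C,R)$ such that, for every $d$, the $\P'$-law of $(s_{[u_j]},h_{[u_j]})_{j\le d}$ converges in $W_1$ to the law $\mu_u$ of this solution, uniformly in $u\in[0,T]^d$. The map $u\mapsto\mu_u$ is continuous.
\end{prop}

\begin{proof}
We may assume that $0<a<1$ and that $n$ is large. Let $\hat s$ be the exact history for $(L,y)$. We establish five statements in turn.
\begin{enumerate}[label=(\roman*)]
\item For each history $x$, let $B(x)\subset\R^{n+1}$ be empty or an intersection of at most $d$ half-spaces. Then $|\P'\{z\in B(s)\}-\P\{z\in B(\hat s)\}|\le Ka$.
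\item There are numbers $|R_{km}|\le K$, vanishing for $m\ge k$, such that
\[
\E[\hat s_kz]=\delta\sum_mR_{km}L_m,\qquad \delta\sum_m|R_{km}-R_{k'm}|\le K\sqrt{|k-k'|\delta}.
\]
\item The table $\check y_k(x)=\eta\delta\sum_mR_{km}x_m$ satisfies $\big\|\max_k|y_k(s)-\check y_k(s)|\big\|\le Ka^{1/4}$.
\item Let $\check s$ be the exact history for $(L,\check y)$. With $\P$-probability at least $1-Ka^{1/8}$ we have $\hat s=\check s$ and $\max_k|y_k(\hat s)-\check y_k(\hat s)|\le a^{1/8}$.
\item The conclusion of the proposition holds.
\end{enumerate}

\paragraph*{Proof of (i):} The set $\mathcal N_a(L,y)$ is a Boolean combination of at most $n+1+2n2^{n+1}$ half-spaces. For $\{z\in B(\hat s)\}$, at most $n+1+(n+d)2^{n+1}$ are needed. Both sets thus belong to $\mathcal B_n$. By (A4), (A1) and \eqref{near},
\[
\P'\{s\ne\hat s\}\le a+\P'\{\mathcal N_a(L,y)\}\le Ka .
\]
A second application of (A1) gives (i). In particular, the $\P'$-law of $s$ and the $\P$-law of $\hat s$ differ by at most $Ka$ in total variation.

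\paragraph*{Proof of (ii):} Let $\Phi$ be the standard normal distribution function. For $\gamma>0$ put
\[
f^\gamma_k(g)=\sum_xx_k\prod_{m<k:\ \chi_m=1}\Phi\Big(\frac{x_{m+1}(g_m+y_m(x)-\theta_m(x_m))}\gamma\Big),
\]
where the sum is over admissible initial segments $(x_0,\dots,x_k)$. Then $|f^\gamma_k|\le2^\nu$, and $f^\gamma_k(g)\to\hat s_k$ $\P$-almost surely as $\gamma\to0$. Integration by parts in $z$ gives $\E[f^\gamma_k(g)z]=\sum_{m<k}\E[\partial_mf^\gamma_k(g)]L_m$. As $g_m$ is standard normal,
\[
\E\big[|\partial_mf^\gamma_k(g)|\bigm|\omega\big]\le\chi_m2^\nu ,
\]
and the expectation of the right side is at most $K\delta$ by \eqref{clock}. Let $\delta R_{km}$ be the limit of $\E[\partial_mf^\gamma_k(g)]$ along a sequence $\gamma\to0$ common to all $k,m$. If there is no ring between $k\delta$ and $k'\delta$, then $f^\gamma_k=f^\gamma_{k'}$. Hence $\delta\sum_m|R_{km}-R_{k'm}|$ is at most the expectation of $2\nu2^\nu$ on an event of probability at most $|k-k'|\delta$. The Cauchy--Schwarz inequality gives the last claim.

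\paragraph*{Proof of (iii):} Since $\langle s_k,z_l\rangle=\sum_mL_{km}\zeta_{ml}$, formula \eqref{fields} gives
\[
y_k(s)-\eta\,\E'[s_kz]\cdot q=\sum_mL_{km}\rho_m,
\]
where
\[
\rho_m=(\sqrt{1-\eta^2}-1)\sum_{l<m}\zeta_{lm}q_l+(\sqrt{1+\eta}-1-\eta)\zeta_{mm}q_m-\eta\sum_{l>m}\zeta_{ml}q_l .
\]
By (A3), $\sum_m\|\rho_m\|^2\le2a^2$. Since $|L_k|=1$, it follows that
\begin{equation}\label{onsager}
\Big\|\max_k\big|y_k(s)-\eta\,\E'[s_kz]\cdot q\big|\Big\|\le\sqrt2\,a .
\end{equation}

Put $e_k=\E'[s_kz]-\E[\hat s_kz]\in\R^{n+1}$. We have $s_0=q_0$ and $\E[\hat s_0z]=0$, so $|e_0|\le a$ by (A3). Choose unit vectors $v_k$ with $v_k\cdot(e_{k+1}-e_k)=|e_{k+1}-e_k|$, and let $F(x,z)=\sum_k(x_{k+1}-x_k)\,v_k\cdot z$. Then
\[
\sum_k|e_{k+1}-e_k|=\E'F(s,z)-\E F(\hat s,z).
\]
For admissible $x$ we have $|F(x,z)|\le2|\chi|\sqrt Q$. By (A2) and H\"older's inequality, both variables on the right have moments of order $4/3$ bounded by $K$. By (i), their distribution functions differ by at most $Ka$. Their means therefore differ by at most $K(aM+M^{-1/3})$ for every $M>0$. With $M=a^{-3/4}$ we obtain
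\[
\Big\|\max_k|e_k\cdot q|\Big\|\le|e_0|+\sum_k|e_{k+1}-e_k|\le Ka^{1/4}.
\]
Finally, $\eta\,\E[\hat s_kz]\cdot q=\check y_k(s)$ by (ii). Together with \eqref{onsager} this proves (iii).

\paragraph*{Proof of (iv):} By (iii), Chebyshev's inequality and (i), the bound $\max_k|y_k(\hat s)-\check y_k(\hat s)|\le a^{1/8}$ fails with $\P$-probability at most $Ka^{1/4}$. When it holds, $\hat s$ is $a^{1/8}$-consistent with $g+\check y(\hat s)$. Then $\hat s=\check s$ outside $\mathcal N_{a^{1/8}}(L,\check y)$, and \eqref{near} applies.

\paragraph*{Proof of (v):} Put $C^n(t,u)=L_{[t]}\cdot L_{[u]}$ and $R^n(t,r)=R_{[t][r]}$. Under $\P$, the process $g_{[t]}$ has covariance $C^n$. By (i) and (ii),
\begin{equation}\label{approxmv}
\big|C^n(t,u)-\E[\hat s_{[t]}\hat s_{[u]}]\big|\le Ka,\qquad
\E[\hat s_{[t]}g_{[u]}]=\int_0^TR^n(t,r)C^n(r,u)\,\de r .
\end{equation}
Since $\E|\hat s_k-\hat s_{k'}|\le2|k-k'|\delta$, the functions $C^n$ are asymptotically equicontinuous. By (ii), so are the functions $\Lambda^n(t,u)=\int_0^uR^n(t,r)\,\de r$. Along a subsequence, $C^n\to C$ and $\Lambda^n\to\Lambda$ uniformly, with continuous limits. Here $C$ is a covariance function with unit diagonal. The function $\Lambda(t,\cdot)$ is $K$-Lipschitz and constant on $[t,T]$. Hence $\Lambda(t,u)=\int_0^uR(t,r)\,\de r$ for a bounded Borel function $R$ that vanishes for $r>t$. Let $(\sigma,G)$ be given by \eqref{eff} for this pair.

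Let $u^n\to u$ in $[0,T]^d$, and fix an $\omega$ with no ring at $T$ or at any $u_j$. For large $n$ its rings lie in distinct grid intervals, so the admissible histories are the samples $x^n=(\sigma^x_{k\delta})_{k\le n}$ of the paths $\sigma^x$, $x\in\{\pm1\}^\nu$. For each pattern $x$,
\[
\check y_{[t]}(x^n)\to\eta\int_0^tR(t,r)\sigma^x_r\,\de r\quad\text{uniformly in }t .
\]
The Gaussian vector formed by the $g_{[\tau_l]}$ and $g_{[u^n_j]}$ converges in law to the one formed by the $G_{\tau_l}$ and $G_{u_j}$. The boundaries of the orthants associated with \eqref{pattern} are null sets, because each $G_{\tau_l}$ is standard normal. Thus, conditionally on $\omega$ and hence also unconditionally,
\[
\big(\check s_{[u^n_j]},\ g_{[u^n_j]},\ \check y_{[u^n_j]}(\check s)\big)_{j\le d}\ \Longrightarrow\
\Big(\sigma_{u_j},\ G_{u_j},\ \eta\int_0^{u_j}R(u_j,r)\sigma_r\,\de r\Big)_{j\le d}.
\]
By (iv), the same holds with $\hat s$ and $y$ in place of $\check s$ and $\check y$. Passing to the limit in \eqref{approxmv} gives \eqref{mv}, so $(C,R)$ is a solution.

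Applying (i) to distribution functions, we find that the $\P'$-law of $(s_{[u^n_j]},h_{[u^n_j]})_{j\le d}$ converges weakly to $\mu_u$. Its second moments are bounded by (A2) and (iii), so it converges in $W_1$. This is true for every convergent sequence $u^n$ in the compact set $[0,T]^d$. Hence the convergence is uniform and the limit is continuous.
\end{proof}

\paragraph*{Uniqueness:} Let $(C,R)$ and $(\bar C,\bar R)$ be solutions. In this paragraph $K$ may depend on both. Put $D(0)=0$ and
\[
D(t)=\int_0^t|R(t,r)-\bar R(t,r)|\,\de r+\sup_{r<t}\frac{|C(t,r)-\bar C(t,r)|}{\sqrt{t-r}} .
\]
This function is measurable. It is bounded because $1-C(t,r)=2\P\{\sigma_t\ne\sigma_r\}\le2(t-r)$, and likewise for $\bar C$. Fix $t$, and let $k=\nu_t$ and $Y=(\sum_{l\le k}D(\tau_l)^4)^{1/4}$. By \eqref{clock}, $\E Y^4=\int_0^tD(r)^4\,\de r$.

By Lemma \ref{nondeg}(a), we may apply Lemma \ref{orthant} to the quantities \eqref{pattern} of the two solutions, with $\lambda=c\gap$ and $\gamma_{lm}=c\min\{1,|\tau_l-\tau_m|\}$. For every $x\in\{\pm1\}^k$ and $l\le k$ this gives
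\[
|p_x(\Sigma,y^x)-p_x(\bar\Sigma,\bar y^x)|\le K\nu^2Y,\qquad
|\partial_lp_x(\Sigma,y^x)-\partial_lp_x(\bar\Sigma,\bar y^x)|\le K\nu^2\gap^{-1/2}Y .
\]
The conditional probability of $\sigma_t\ne\sigma_r$ given $\omega$ is a sum of at most $2^\nu$ terms $p_x$. The sum is empty unless there is a ring in $(r,t]$, an event of probability at most $t-r$. H\"older's inequality yields
\[
|C(t,r)-\bar C(t,r)|\le K\sqrt{t-r}\;\|\nu^22^\nu\|_{L^4}\|Y\|_{L^4}.
\]
Similarly, by \eqref{response},
\[
\int_0^t|R(t,r)-\bar R(t,r)|\,\de r\le K\,\|\nu^32^\nu\|_{L^{12}}\,\|\gap^{-1/2}\|_{L^{3/2}}\,\|Y\|_{L^4},
\]
and $\E\gap^{-3/4}<\infty$ by \eqref{clock}. Hence $D(t)^4\le K\int_0^tD(r)^4\,\de r$ for all $t\le T$, and Gronwall's lemma gives $D=0$. \qed

\section{Proof of Theorem \ref{chaos}}\label{sec3}

We write $\bs=(s^i_k)$ and $\bh=(h^i_k)$ for arrays with $1\le i\le N$ and $0\le k\le n$, and $\|\bh\|_1=\frac1N\sum_{i,k}|h^i_k|$. Call $(\bs,\bh)$ an \emph{$\eps$-solution} if every row $s^i$ is admissible for $\hat\omega^i$, and $s^i$ is $\eps$-consistent with $h^i$ for all but at most $\eps N$ units. Fix $d$. Let $\mathcal W(\bs,\bh)$ be the supremum over $u\in[0,T]^d$ of the $W_1$-distance between $\mu_u$ and the empirical measure of the vectors $(s^i_{[u_j]},h^i_{[u_j]})_{j\le d}$.

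Let $Z=(z^i_k)$ have independent standard normal entries, and let $\Gamma$ be a centred Gaussian matrix with
\begin{equation}\label{gamma}
\E[\Gamma_{ij}\Gamma_{i'j'}]=\frac1N\big(\mathbf 1_{\{i=i',\,j=j'\}}+\eta\,\mathbf 1_{\{i=j',\,j=i'\}}\big).
\end{equation}
Both are independent of the data. We use the notation of Section \ref{sec2}, with $\P'$ the uniform distribution on $\{1,\dots,N\}$, and denote the fields \eqref{fields} by $H(\bs,Z)$. The event $\mathcal D=\{\frac1N\sum_i(\nu^i)^4\le1+\E\nu^4\}$ has probability tending to one. The theorem will follow from three statements.
\begin{enumerate}[label=(\roman*)]
\item For every deterministic $\bs$, the arrays $H(\bs,Z)$ and $\Gamma\bs$ have the same law.
\item For every $a\in(0,1/2)$ there are $\eps,c>0$, independent of $n$, with the following property. Let $M$ be the number of $\bs$ for which $(\bs,H(\bs,Z))$ is an $\eps$-solution but $(\P',\hat\omega,Z,\bs)$ is not an $a$-approximation. Then, for each $n$, we have $\E[M;\mathcal D]\le e^{-cN}$ for large $N$.
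\item For every $b>0$ there are $\eps>0$ and $n_0$ such that, for each $n\ge n_0$, with probability tending to one every $\eps/3$-solution of the form $(\bs,J\bs)$ satisfies $\mathcal W(\bs,J\bs)\le3b$.
\end{enumerate}

\paragraph*{Proof of (i):} Since $s_k=\sum_mL_{km}q_m$, it suffices to compare the vectors $\Gamma q_m$ with the vectors $z_m+\sum_{l\le m}c_{lm}q_l$, jointly over the indices with $q_m\ne0$. The law of $\Gamma$ is invariant under orthogonal conjugation, and that of $Z$ under orthogonal maps of $\R^N$. We may thus assume that each nonzero $q_l$ is $\sqrt N$ times a coordinate vector, and we label that coordinate by $l$. For such an $l$, the $l$-th coordinate of $z_m+\sum_{l'\le m}c_{l'm}q_{l'}$ is
\[
\eta z^m_l+\sqrt{1-\eta^2}\,z^l_m\quad\text{if }l<m,\qquad \sqrt{1+\eta}\,z^m_m\quad\text{if }l=m .
\]
All its other coordinates are those of $z_m$. These are centred Gaussian variables with the same covariances as the corresponding entries of $\sqrt N\,\Gamma$.

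\paragraph*{Proof of (ii):} Let $\eps\le a$. We generate a random array $\bs$ by a randomised Euler scheme, starting from $s^i_0=\sigma^i_0$. Given the columns $s_0,\dots,s_k$, compute $h_k$ from \eqref{fields}. Units with $\chi^i_k=0$ keep their state. The others decide independently as follows. If $|h^i_k-\theta^i_k(s^i_k)|\le\eps$, then $s^i_{k+1}$ is chosen by a fair coin. Otherwise it equals $\sgn(h^i_k-\theta^i_k(s^i_k))$ with probability $1-\eps$. Let $\hat\P$ be the joint law of the data, $Z$ and $\bs$, and let $V$ be the number of fair coins used. Note that $V$ is a function of the data, $Z$ and $\bs$.

Suppose that $\mathcal D$ holds and that $(\bs,H(\bs,Z))$ is an $\eps$-solution. There are at most $KN$ updates. By H\"older's inequality, at most $K\eps^{3/4}N$ of them belong to the exceptional units. Every other update either uses a fair coin or follows the sign. Given the data and $Z$, the scheme therefore produces $\bs$ with probability at least
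\[
2^{-V}(1-\eps)^{KN}\eps^{K\eps^{3/4}N}\ge2^{-V}e^{-K\sqrt\eps N}.
\]
Let $\mathcal F$ be the event that $\mathcal D$ holds and one of (A1)--(A3) fails. Since an $\eps$-solution satisfies (A4), we obtain
\begin{equation}\label{count}
\E[M;\mathcal D]\le e^{K\sqrt\eps N}\,\hat\E\big[4^V;|Z|\le N\big]^{1/2}\,\hat\P(\mathcal F)^{1/2}+2^{(n+1)N}\P\{|Z|>N\},
\end{equation}
where $|Z|$ is the Euclidean norm of the array. The last term is at most $4^{(n+1)N}e^{-N^2/4}$. Below, $o(N)$ refers to fixed $n$, $a$ and $\eps$.

We first bound $V$. With $(L,y)$ determined by $\bs$ and $Z$ as in Section \ref{sec2},
\[
V\le\sum_i\nu^i\,\mathbf 1\big\{(\hat\omega^i,z^i)\in\mathcal N_\eps(L,y)\big\}.
\]
If $|Z|\le N$, then $|\zeta_{lm}|\le\sqrt N$. Since also $|q^i_l|\le\sqrt N$, all entries of $y$ are bounded by $2(n+1)^2N$. Round them to multiples of $\eps$, and move each $L_k$ to a fixed $\eps/N$-net of the unit sphere. The resulting pair $(L',y')$ lies in a deterministic set of size polynomial in $N$, and the bound on $V$ remains true with $\mathcal N_{3\eps}(L',y')$. For each fixed $(L',y')$ the summands are independent. Thus \eqref{near} gives
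\begin{equation}\label{coins}
\hat\E\big[4^V;|Z|\le N\big]\le e^{o(N)}\big(1+3\eps\,\E[\nu8^\nu]\big)^N\le e^{K\eps N+o(N)} .
\end{equation}

We next bound $\hat\P(\mathcal F)$. Under $\hat\P$ the vectors $(\hat\omega^i,z^i)$ are independent, each with the law of $(\hat\omega,z)$ under $\P$. The Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL} states that (A1) then fails with probability at most $8S(N)e^{-a^2N/32}$. Here $S(N)$ is the largest number of subsets that $\mathcal B_n$ cuts out of $N$ points. Half-spaces cut out polynomially many subsets, and hence so does $\mathcal B_n$ for fixed $n$.

The first condition in (A2) holds on $\mathcal D$. For fixed unit vectors $v_k$, convexity gives $\E e^{Q/4}\le\sqrt2$, so $\E'Q>8$ has probability at most $e^{-N}$. The quantity $\E'Q$ is a sum of nonnegative quadratic forms in the separate vectors $v_k$. Its supremum is therefore at most four times its maximum over vectors in a $1/2$-net of the sphere, whose size does not depend on $N$. The same argument applies to $\E'(v\cdot z)^2$. Thus (A2) fails on $\mathcal D$ with probability at most $e^{-N+o(N)}$.

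For (A3), condition on the columns $s_0,\dots,s_m$ and $z_0,\dots,z_{m-1}$. The column $z_m$ is independent of them, so the variables $\sqrt N\zeta_{lm}$, $l\le m$, are independent and standard normal, or zero. Iterating in $m$ gives $\hat\E\exp(\frac N4\sum_{l\le m}\zeta_{lm}^2)\le2^{(n+1)^2/2}$. Hence (A3) fails with probability at most $e^{-a^2N/4+o(N)}$.

Altogether $\hat\P(\mathcal F)\le e^{-a^2N/32+o(N)}$. Inserting this and \eqref{coins} into \eqref{count} yields
\[
\E[M;\mathcal D]\le\exp\big((K\sqrt\eps-a^2/64)N+o(N)\big).
\]
The constant $K$ does not depend on $n$, so (ii) follows on choosing $\eps$ small.

\paragraph*{Proof of (iii):} There is $a\in(0,1/2)$ such that every $a$-approximation $(\P',\hat\omega,Z,\bs)$ with $n\ge1/a$ satisfies $\mathcal W(\bs,H(\bs,Z))\le b$, whatever $N$ is. Indeed, a sequence of counterexamples would contradict Proposition \ref{compact} and the uniqueness in Theorem \ref{wellposed}. Take $\eps$ and $c$ from (ii), fix $n\ge1/a$, and put $\gamma=\min\{\eps^2/9,b/d\}$. A change of $\bh$ by at most $\gamma$ in $\|\cdot\|_1$ turns a $\kappa$-solution into a $(\kappa+\eps/3)$-solution, by Markov's inequality. It changes $\mathcal W$ by at most $b$. Let
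\[
B_\bs=\big\{\bh:\ (\bs,\bh)\text{ is a }2\eps/3\text{-solution and }\mathcal W(\bs,\bh)>2b\big\}.
\]
By \eqref{trunc}, $\max_\bs\|J\bs-J'\bs\|_1\to0$ in probability. It is thus enough to show that, with probability tending to one, $J'\bs\notin B_\bs$ for all $\bs$.

Let $B_\bs^\gamma$ be the open $\gamma$-neighbourhood of $B_\bs$. If $H(\bs,Z)\in B^\gamma_\bs$, then $\bs$ is counted by $M$. We condition on the data, apply Lemma \ref{replace} with $A=n+2$, and then use (i) and (ii):
\begin{align*}
\P\big(\mathcal D\cap\{J'\bs\in B_\bs\text{ for some }\bs\}\big)
&\le e^{o(N)}\sum_\bs\Big(\P\big(\mathcal D\cap\{\Gamma\bs\in B^\gamma_\bs\}\big)+e^{-(n+2)N}\Big)\\
&\le e^{o(N)}\big(\E[M;\mathcal D]+e^{-N}\big)\longrightarrow0 .
\end{align*}
This proves (iii).

\medskip
The block dynamics \eqref{euler} is a $0$-solution, so (iii) gives the second assertion of the theorem. For the first, put $s^i_k=\sigma^i_{k\delta}$. Every row of $\bs$ is admissible, and $(Js_k)^i$ is the true field at time $k\delta$. By \eqref{clock}, with probability tending to one at most $2T\delta N$ units ring twice in some grid interval. For any other unit $i$ with a ring $\tau\in(k\delta,(k+1)\delta]$, the rule \eqref{net} gives
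\[
s^i_{k+1}\big(h^i_{\tau-}-\theta^i_k(s^i_k)\big)\ge0 .
\]
By Lemma \ref{freeze} and Markov's inequality, $(\bs,J\bs)$ is therefore a $K\delta^{1/4}$-solution with probability tending to one. Since $\eps$ in (iii) does not depend on $n$, we may fix $n\ge n_0$ with $K\delta^{1/4}\le\eps/3$ and $dK\sqrt\delta\le b$. By (iii) and the second bound of Lemma \ref{freeze},
\[
\sup_{u\in[0,T]^d}W_1(\mu^N_u,\mu_u)\le\mathcal W(\bs,J\bs)+dK\sqrt\delta\le4b
\]
with probability tending to one. As $b>0$ is arbitrary, the proof is complete. \qed

\appendix
\section{Comparison estimates for orthants and for random fields}

We collect here the two comparison estimates used above. Neither involves the dynamics.

\begin{lem}\label{orthant}
Let $\Sigma,\bar\Sigma\ge\lambda I$ be covariance matrices of size $k$ with unit diagonal, where $\lambda>0$. Suppose that $1-|\Sigma_{lm}|$ and $1-|\bar\Sigma_{lm}|$ are at least $\gamma_{lm}>0$ for $l<m$. For $y,\bar y\in\R^k$ put
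\[
\Delta=\sum_l|y_l-\bar y_l|+\sum_{l<m}\gamma_{lm}^{-1/2}|\Sigma_{lm}-\bar\Sigma_{lm}| .
\]
Then, for every pattern $x$ and every $j\le k$,
\[
|p_x(\Sigma,y)-p_x(\bar\Sigma,\bar y)|\le\Delta,\qquad
|\partial_jp_x(\Sigma,y)-\partial_jp_x(\bar\Sigma,\bar y)|\le2\lambda^{-1/2}\Delta .
\]
\end{lem}

\begin{proof}
Let $S$ be a convex combination of $\Sigma$ and $\bar\Sigma$, and put $S'=S-\frac\lambda2I$. Since $S'\ge S/2$, the one-dimensional marginal densities of $N(0,S')$ are bounded by $\pi^{-1/2}$. The joint density of the coordinates $l<m$ is bounded by $\pi^{-1}\gamma_{lm}^{-1/2}$. These numbers bound $|\partial_lp_x(S',\cdot)|$ and $|\partial_l\partial_mp_x(S',\cdot)|$, respectively. Plackett's identity \cite{Pl} states that the derivative of $p_x$ in the covariance of the coordinates $l\ne m$ equals $\partial_l\partial_mp_x$. Interpolating linearly in the covariance and in the shift, we get
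\[
\big|p_x(\Sigma-\tfrac\lambda2I,\,y+w)-p_x(\bar\Sigma-\tfrac\lambda2I,\,\bar y+w)\big|\le\Delta\quad\text{for all }w\in\R^k .
\]
Now $p_x(\Sigma,\cdot)$ is the convolution of $p_x(\Sigma-\frac\lambda2I,\cdot)$ with the density $\phi$ of $N(0,\frac\lambda2I)$, and likewise for $\bar\Sigma$. Both claims follow, since $\|\phi\|_{L^1}=1$ and $\|\partial_j\phi\|_{L^1}\le2\lambda^{-1/2}$.
\end{proof}

\begin{lem}\label{replace}
Let $J'$ be as in \eqref{trunc} and $\Gamma$ as in \eqref{gamma}. Fix $n$, $\gamma>0$ and $A\ge1$. Uniformly in $\bs\in\{\pm1\}^{N\times(n+1)}$ and in Borel sets $B\subset\R^{N\times(n+1)}$,
\[
\P\{J'\bs\in B\}\le e^{o(N)}\big(\P\{\Gamma\bs\in B^\gamma\}+e^{-AN}\big),
\]
where $B^\gamma$ is the open $\gamma$-neighbourhood of $B$ for $\|\cdot\|_1$.
\end{lem}

\begin{proof}
In this proof $K$ may depend on $n$, $\gamma$ and $A$. Let $\xi$ be an independent array of independent variables with density proportional to $1/\cosh(\cdot/\kappa)$. The number $\E e^{|\xi^1_0|/(2\kappa)}$ is finite and does not depend on $\kappa$. By the exponential Chebyshev inequality, we can therefore fix $\kappa>0$ such that $\P\{\|\xi\|_1\ge\gamma/2\}\le e^{-AN}$ for all $N$.

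For a deterministic matrix $M$, the density of $M\bs+\xi$ at a point $w$ is $e^{\Psi(M)}$, where
\[
\Psi(M)=\mathrm{const}-\sum_{i,k}\log\cosh\big((w-M\bs)^i_k/\kappa\big).
\]
Regard $\Psi$ as a function of one pair $X=(M_{ij},M_{ji})$, with all other entries fixed. Its derivatives of orders one to three are bounded by $K$, uniformly in $N$, $w$, $\bs$ and the other entries. Hence
\[
e^{\Psi(X)-\Psi(0)}=1+P_1(X)+P_2(X)+O\big(|X|^3e^{K|X|}\big),
\]
where $P_1$ is linear, $P_2$ is quadratic, and their coefficients are bounded by $K$. The expected remainder is at most $Kb_N/N$ for $X=X'_{ij}$, and at most $KN^{-3/2}$ for $X=(\Gamma_{ij},\Gamma_{ji})$. In the latter case the whole expression has expectation $1+O(1/N)$. Consequently, for large $N$,
\[
\E e^{\Psi(X'_{ij})}\le\Big(1+K\big(\|\mathrm{Cov}\,X_{ij}-\mathrm{Cov}\,X'_{ij}\|+b_NN^{-1}+N^{-3/2}\big)\Big)\,\E e^{\Psi(\Gamma_{ij},\Gamma_{ji})}.
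\]
In the same way, replacing a zero diagonal entry by $\Gamma_{ii}$ costs a factor at most $1+K/N$. We replace the entries one after another, integrating over the remaining ones. By \eqref{trunc}, the product of all factors is $e^{o(N)}$. Thus the density of $J'\bs+\xi$ is everywhere at most $e^{o(N)}$ times that of $\Gamma\bs+\xi$, and
\begin{align*}
\tfrac12\P\{J'\bs\in B\}&\le\P\{J'\bs+\xi\in B^{\gamma/2}\}\le e^{o(N)}\P\{\Gamma\bs+\xi\in B^{\gamma/2}\}\\
&\le e^{o(N)}\big(\P\{\Gamma\bs\in B^\gamma\}+e^{-AN}\big).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory}, 57:764--785, 2011.

\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet. Cugliandolo--Kurchan equations for dynamics of spin-glasses. \emph{Probab. Theory Related Fields}, 136:619--660, 2006.

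\bibitem{BG} G. Ben Arous and A. Guionnet. Symmetric Langevin spin glass dynamics. \emph{Ann. Probab.}, 25:1367--1422, 1997.

\bibitem{Bo} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 325:333--366, 2014.

\bibitem{CCM} M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572, 2021.

\bibitem{CS} A. Crisanti and H. Sompolinsky. Dynamics of spin systems with randomly asymmetric bonds: Ising spins and Glauber dynamics. \emph{Phys. Rev. A}, 37:4865--4874, 1988.

\bibitem{DGPZ} Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborov\'a. Sequential dynamics in Ising spin glasses. arXiv:2506.09877, 2025.

\bibitem{DG} A. Dembo and R. Gheissari. Diffusions interacting through a random matrix: universality via stochastic Taylor expansion. \emph{Probab. Theory Related Fields}, 180:1057--1097, 2021.

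\bibitem{DLZ} A. Dembo, E. Lubetzky and O. Zeitouni. Universality for Langevin-like spin glass dynamics. \emph{Ann. Appl. Probab.}, 31:2864--2880, 2021.

\bibitem{DGL} L. Devroye, L. Gy\"orfi and G. Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, New York, 1996.

\bibitem{FT} O. Faugeras and E. Tanr\'e. Universality of the mean-field equations of networks of Hopfield-like neurons. arXiv:2408.14290, 2024.

\bibitem{Gr} M. Grunwald. Sanov results for Glauber spin-glass dynamics. \emph{Probab. Theory Related Fields}, 106:187--232, 1996.

\bibitem{Gu} A. Guionnet. Averaged and quenched propagation of chaos for spin glass dynamics. \emph{Probab. Theory Related Fields}, 109:183--215, 1997.

\bibitem{Ma} J. MacLaurin. An emergent autonomous flow for mean-field spin glasses. \emph{Probab. Theory Related Fields}, 180:365--438, 2021.

\bibitem{MSSZ} S. Mehri, M. Scheutzow, W. Stannat and B. Z. Zangeneh. Propagation of chaos for stochastic spatially structured neuronal networks with delay driven by jump diffusions. \emph{Ann. Appl. Probab.}, 30:175--207, 2020.

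\bibitem{Pl} R. L. Plackett. A reduction formula for normal multivariate integrals. \emph{Biometrika}, 41:351--360, 1954.

\bibitem{So} H.-J. Sommers. Path-integral approach to Ising spin-glass dynamics. \emph{Phys. Rev. Lett.}, 58:1268--1271, 1987.

\bibitem{SZ} H. Sompolinsky and A. Zippelius. Relaxational dynamics of the Edwards--Anderson model and the mean-field theory of spin-glasses. \emph{Phys. Rev. B}, 25:6860--6875, 1982.

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem{To} J. Touboul. Universality in randomly connected neural networks: old and new on a conjecture of Geman and Hwang. arXiv:2610.38893, 2026.

\end{thebibliography}

\end{document}
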